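\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Exact Noise Matrix for the Brownian Motion of N Particles in a Temperature Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fokker-Planck equation for N hydrodynamically interacting Brownian particles in a nonuniform heat bath is obtained without assigning a single temperature to each particle. For a uniform gradient its noise matrix is evaluated exactly, for any N and at all separations, by means of a conformal identity for Stokes flow. The result involves only the isothermal friction matrix, its derivatives with respect to centres and radii, and the lowest moments of the isothermal surface forces. It differs from the Rub\'{\i}-Mazur form at first order in the gradient, by a pair coupling which does not decay with distance.
\end{abstract}

\maketitle

\section{Introduction}

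The Fokker-Planck equation for one Brownian particle in a temperature gradient was derived from statistical mechanics by Zubarev and Bashkirov \cite{zubarev}, and from nonequilibrium thermodynamics by P\'erez-Madrid, Rub\'{\i} and Mazur \cite{perez}. Rub\'{\i} and Mazur \cite{rubi} extended the second method to N particles, while Shea and Oppenheim \cite{shea} studied several particles with projection operators. In the equation of Ref.~\cite{rubi} the random forces on two particles are correlated through their mutual friction coefficient and the temperatures at their centres. Its derivation applies Onsager's relations to points at different temperatures, on the ground that hydrodynamic couplings have a short range. These couplings, however, decay only as the inverse distance.

More recently Kroy and coworkers \cite{chakraborty,falasco} showed that the noise acting on one particle is a volume integral of the temperature, weighted by the viscous dissipation. The same integral gives the change of friction in a fluid of slightly nonuniform viscosity \cite{oppenheimer}. For a uniform gradient it has been worked out in that context for a point force \cite{liebchen}, a sphere \cite{datt} and a spheroid \cite{sharma}. Ziegler and Smith \cite{ziegler} treated interacting spheres by reflections in the far field, and found couplings which decay one order more slowly than the usual ones. We know of no exact evaluation for more than one particle.

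In this paper we give such an evaluation for any number of spheres in any configuration. In \S2 the argument of Ref.~\cite{falasco} is carried over to N particles, which yields the Fokker-Planck equation for an arbitrary temperature field. In \S3 we couple this equation to the bath and show that energy is conserved and entropy produced, with no assumption of equal temperatures.

In \S4 we prove that in a uniform gradient the weighted dissipation is a divergence. The noise matrix then reduces to surface integrals, for particles and vessels of any shape. In \S5 these integrals are carried out for spheres. This gives our main result, Eqs.~(\ref{main}) and (\ref{B}).

In \S6 we apply it to a pair of particles, and find that no equation whose noise depends only on the temperatures at the centres can be correct to first order in the gradient. The range of validity is discussed in \S7.

\section{The Brownian particles as a system coupled to a continuum of heat baths}

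Consider N rigid homogeneous spheres with radii $a_i$, masses $m_i$, centres ${\bf R}_i$, velocities ${\bf U}_i$ and angular velocities $\bm\Omega_i$. We collect all ${\bf U}_i$ and $\bm\Omega_i$ in a 6N-vector $V$, and denote the diagonal inertia matrix by $M$. The spheres are suspended in an incompressible fluid of temperature $T({\bf x})$ and viscosity $\eta({\bf x})$, whose inertia is neglected. The boundary $\Sigma$ of the fluid consists of the particle surfaces $\Sigma_i$ and the wall of a vessel. Its normal ${\bf n}$ points into the fluid.

To each $V$ there belongs a Stokes flow ${\bf u}$, with pressure $p$ and rate of strain ${\sf e}$, such that
\begin{equation}\label{stokes}
\nabla\cdot\bm\sigma=0,\qquad \bm\sigma=-p{\sf 1}+2\eta{\sf e},\qquad \nabla\cdot{\bf u}=0,\qquad {\bf u}={\bf u}_0\ \hbox{ on }\Sigma .
\end{equation}
Here ${\bf u}_0=0$ on the wall, and ${\bf u}_0={\bf U}_i+\bm\Omega_i\times{\bf y}$ on $\Sigma_i$, with ${\bf y}={\bf x}-{\bf R}_i$. The surface force exerted on the fluid is ${\bf f}=-\bm\sigma\cdot{\bf n}$. The forces and torques
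\begin{equation}
{\bf F}_i=\int_{\Sigma_i}{\bf f}\,d\Sigma,\qquad {\bf L}_i=\int_{\Sigma_i}{\bf y}\times{\bf f}\,d\Sigma
\end{equation}
form a 6N-vector ${\cal F}=\zeta V$, which defines the friction matrix $\zeta$. We also introduce a symmetric nonnegative matrix $\phi({\bf x})$, zero inside the particles, by
\begin{equation}\label{phi}
V\cdot\phi({\bf x})\cdot V=2\eta\,{\sf e}:{\sf e},\qquad\hbox{so that}\qquad \zeta=\int\phi({\bf x})\,d{\bf x}.
\end{equation}

Local equilibrium of the fluid adds to the stress a Gaussian random part $\bm\tau$ of zero mean \cite{falasco}, with
\begin{equation}\label{tau}
\langle\tau_{\alpha\beta}({\bf x},t)\tau_{\lambda\nu}({\bf x}',t')\rangle=2kT({\bf x})\eta({\bf x})(\delta_{\alpha\lambda}\delta_{\beta\nu}+\delta_{\alpha\nu}\delta_{\beta\lambda})\,\delta({\bf x}-{\bf x}')\,\delta(t-t'),
\end{equation}
where $k$ is Boltzmann's constant. Let ${\bf v}$ be the fluctuating flow when the particles have velocities $V$, and $\bm\sigma_v+\bm\tau$ its divergence-free stress. Let primes denote the solution of (\ref{stokes}) for an arbitrary $V'$. By Gauss' theorem the hydrodynamic force ${\cal F}^h$ on the particles satisfies
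\begin{equation}
V'\cdot{\cal F}^h=-\int(\bm\sigma_v+\bm\tau):{\sf e}'\,d{\bf x}=-V'\cdot\zeta\cdot V-\int\bm\tau:{\sf e}'\,d{\bf x}.
\end{equation}
The second step uses $\int\bm\sigma_v:{\sf e}'\,d{\bf x}=\int\bm\sigma':\nabla{\bf v}\,d{\bf x}=\int_\Sigma{\bf f}'\cdot{\bf v}\,d\Sigma$. Thus ${\cal F}^h=-\zeta V+\xi$, and by (\ref{tau})
\begin{equation}\label{Q}
\langle\xi(t)\xi(t')\rangle=2kQ\,\delta(t-t'),\qquad Q=\int T({\bf x})\,\phi({\bf x})\,d{\bf x}.
\end{equation}
We call $Q$ the noise matrix. Equation (\ref{Q}) is the N particle, zero frequency form of the relation of Ref.~\cite{falasco}.

Two systematic forces must be added. One derives from a potential $\Phi({\bf R}^N)$, which keeps the particles away from contact. The other is the thermophoretic force $-\int\gamma\cdot\nabla T\,T^{-1}d{\bf x}$. Here $\gamma({\bf x};{\bf R}^N)$ is a phenomenological $6N\times3$ matrix, which in Ref.~\cite{rubi} is concentrated at the centres. Since $Q$ does not depend on $V$, the stochastic integral is unambiguous, and the probability density $P({\bf R}^N,V,t)$ obeys
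\begin{multline}\label{FP}
\frac{\partial P}{\partial t}+\sum_i{\bf U}_i\cdot\frac{\partial P}{\partial{\bf R}_i}-\sum_i\frac1{m_i}\frac{\partial\Phi}{\partial{\bf R}_i}\cdot\frac{\partial P}{\partial{\bf U}_i}\\
=\frac{\partial}{\partial V}\cdot M^{-1}\Big[\zeta VP+kQM^{-1}\frac{\partial P}{\partial V}+P\int\gamma\cdot\frac{\nabla T}{T}\,d{\bf x}\Big].
\end{multline}
This is the N particle Fokker-Planck equation for an arbitrary temperature field. Its noise matrix is always positive, since $T_{\min}\zeta\le Q\le T_{\max}\zeta$.

The equation of Ref.~\cite{rubi}, which omits rotations, has $T({\bf R}_j)\zeta_{ij}$ in place of $Q_{ij}$. Only the symmetric part of this matrix enters the equation. It therefore amounts to replacing $Q$ by
\begin{equation}\label{Qloc}
Q^{\rm loc}=\tfrac12({\sf T}\zeta+\zeta{\sf T}),
\end{equation}
where ${\sf T}$ is the diagonal matrix with entries $T_i=T({\bf R}_i)$.

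\section{Energy balance and entropy production}

Let us define, for each point of the bath,
\begin{equation}
Y({\bf x})=V+kT({\bf x})M^{-1}\frac{\partial\ln P}{\partial V}.
\end{equation}
By (\ref{phi}) and (\ref{Q}) the bracket in (\ref{FP}) equals $P\int(\phi Y+\gamma\cdot\nabla T/T)\,d{\bf x}$. The mean energy of the particles then changes at the rate
\begin{equation}\label{w}
\frac{d}{dt}\Big\langle\tfrac12V\cdot MV+\Phi\Big\rangle=-\int w\,d{\bf x},\qquad w({\bf x})=\Big\langle V\cdot\Big(\phi Y+\gamma\cdot\frac{\nabla T}T\Big)\Big\rangle ,
\end{equation}
where brackets now denote averages over $P$.

As in Ref.~\cite{rubi}, we describe the bath by a single energy density $E({\bf x})$, with entropy density $s_b$ and $dE=T\,ds_b$. We close the equations by assuming that the power $w({\bf x})$ is delivered at the point ${\bf x}$:
\begin{equation}\label{heat}
\frac{\partial E}{\partial t}=-\nabla\cdot{\bf J}_q+w,\qquad {\bf J}_q=-\lambda\nabla T+\langle V\cdot\gamma\rangle .
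\end{equation}
The last term is the Onsager-Casimir partner of the thermophoretic force. By (\ref{w}) and (\ref{heat}) the total energy changes only through the heat flux at the wall.

The entropy is $S=-k\langle\ln P\rangle+\int s_b\,d{\bf x}$. The streaming terms in (\ref{FP}) do not change it, and partial integration over $V$ gives
\begin{equation}
-k\frac{d}{dt}\langle\ln P\rangle=\int\frac1T\Big\langle(Y-V)\cdot\Big(\phi Y+\gamma\cdot\frac{\nabla T}T\Big)\Big\rangle d{\bf x}.
\end{equation}
Apart from the flow through the wall, the bath contributes $\int(w/T-{\bf J}_q\cdot\nabla T/T^2)\,d{\bf x}$. Because $\gamma$ is independent of $V$ we have $\langle Y\cdot\gamma\rangle=\langle V\cdot\gamma\rangle$, and the terms in $\gamma$ cancel. The entropy production is therefore
\begin{equation}
\frac{d_iS}{dt}=\int\Big[\frac{\langle Y\cdot\phi\cdot Y\rangle}{T}+\lambda\frac{|\nabla T|^2}{T^2}\Big]d{\bf x}\ \ge\ 0 .
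\end{equation}
The integrand is nonnegative at every point of the bath and of phase space. Each flux is coupled only to forces at the same ${\bf x}$, so that reciprocity is never required between different temperatures.

We next determine the velocity distribution at fixed positions, in the absence of systematic forces. Write $\tilde\zeta=M^{-1/2}\zeta M^{-1/2}$, and likewise $\tilde Q$ and $\tilde\phi$. The right member of (\ref{FP}) vanishes for the Gaussian in which $M^{1/2}V$ has covariance $k\Theta$, where
\begin{equation}\label{lyap}
\tilde\zeta\Theta+\Theta\tilde\zeta=2\tilde Q,\qquad\hbox{that is,}\qquad\Theta=2\int_0^\infty e^{-\tilde\zeta t}\tilde Qe^{-\tilde\zeta t}\,dt .
\end{equation}
This is the product of local Maxwellians used in Ref.~\cite{rubi} if and only if $Q=Q^{\rm loc}$.

In this state $w=k\,{\rm tr}[\tilde\phi({\bf x})(\Theta-T({\bf x}))]$. Inserting (\ref{Q}) and (\ref{lyap}) one finds
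\begin{gather}
w({\bf x})=\int\Pi({\bf x},{\bf x}')\,[T({\bf x}')-T({\bf x})]\,d{\bf x}',\\
\Pi({\bf x},{\bf x}')=2k\int_0^\infty{\rm tr}\big[\tilde\phi({\bf x})e^{-\tilde\zeta t}\tilde\phi({\bf x}')e^{-\tilde\zeta t}\big]dt,
\end{gather}
since $\int\Pi\,d{\bf x}'=k\,{\rm tr}\,\tilde\phi({\bf x})$. The kernel $\Pi$ is symmetric, and it is nonnegative because the trace of a product of two nonnegative matrices is nonnegative. It describes the nonlocal heat conduction by the particles, whose coefficients were left undetermined in Ref.~\cite{rubi}.

\section{A conformal identity for Stokes flow}

From now on we take the viscosity to be constant and the gradient uniform. Then
\begin{equation}\label{Lambda}
T=T_0+s,\qquad s={\bf g}\cdot{\bf x},\qquad Q=T_0\zeta+\Lambda,\qquad \Lambda=\int s\,\phi\,d{\bf x}.
\end{equation}
To evaluate $\Lambda$ directly one needs the N particle flow at every point of the fluid. We shall avoid this by the multiplier method of Pohozaev \cite{pohozaev}. Related conservation laws have been studied in linear elasticity \cite{olver}, but we have not met the identity below in the literature.

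We use dyadic notation, $({\bf ab})_{\alpha\beta}=a_\alpha b_\beta$, and introduce the generator of special conformal transformations,
\begin{equation}
{\bf K}=s\,{\bf x}-\tfrac12x^2{\bf g},\qquad \partial_\beta K_\alpha=s\,\delta_{\alpha\beta}-W_{\alpha\beta},\qquad {\sf W}={\bf gx}-{\bf xg}.
\end{equation}
Our multiplier is the change of ${\bf u}$, regarded as a vector density, under this transformation:
\begin{equation}\label{hat}
\hat{\bf u}={\bf K}\cdot\nabla{\bf u}+{\sf W}\cdot{\bf u}+2s\,{\bf u}.
\end{equation}
With $G_{\alpha\beta}=\partial_\beta u_\alpha$ and $\hat G_{\alpha\beta}=\partial_\beta\hat u_\alpha$, differentiation gives
\begin{equation}\label{Ghat}
\hat{\sf G}={\bf K}\cdot\nabla{\sf G}+3s\,{\sf G}+{\sf WG}-{\sf GW}+{\bf gu}+2{\bf ug}-({\bf g}\cdot{\bf u}){\sf 1}.
\end{equation}
The trace vanishes, so $\hat{\bf u}$ is divergence free and $\nabla\cdot(\bm\sigma\cdot\hat{\bf u})=2\eta\,{\sf e}:\hat{\sf G}$.

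Now contract (\ref{Ghat}) with ${\sf e}$. The commutator contributes ${\rm tr}[({\sf eW}-{\sf We}){\sf G}]$. As ${\sf eW}-{\sf We}$ is symmetric, ${\sf G}$ may be replaced here by ${\sf e}$, and the trace is then zero. We are left with
\begin{equation}
{\sf e}:\hat{\sf G}=\tfrac12{\bf K}\cdot\nabla({\sf e}:{\sf e})+3s\,{\sf e}:{\sf e}+3\,{\bf g}\cdot{\sf e}\cdot{\bf u}.
\end{equation}
For the first term we use $\nabla\cdot{\bf K}=3s$. The last term is itself a divergence, because for any incompressible flow
\begin{equation}\label{null}
2\,{\bf g}\cdot{\sf e}\cdot{\bf u}=\nabla\cdot\big[\tfrac12u^2{\bf g}+({\bf g}\cdot{\bf u}){\bf u}\big].
\end{equation}
Every Stokes flow thus satisfies
\begin{equation}\label{local}
3\eta\,s\,{\sf e}:{\sf e}=\nabla\cdot{\bf J},\qquad {\bf J}=\bm\sigma\cdot\hat{\bf u}-\eta\,{\bf K}\,{\sf e}:{\sf e}-3\eta\big[\tfrac12u^2{\bf g}+({\bf g}\cdot{\bf u}){\bf u}\big],
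\end{equation}
and consequently $V\cdot\Lambda\cdot V=-\frac23\int_\Sigma{\bf J}\cdot{\bf n}\,d\Sigma$.

It remains to evaluate ${\bf J}$ on the boundary. Since ${\bf u}-{\bf u}_0$ vanishes there, its gradient is $\bm\kappa{\bf n}$, where $\bm\kappa$ is its normal derivative. Incompressibility gives $\bm\kappa\cdot{\bf n}=0$. Hence, on $\Sigma$,
\begin{equation}
{\sf e}:{\sf e}=\tfrac12\kappa^2,\qquad{\bf f}=p\,{\bf n}-\eta\bm\kappa,\qquad\hat{\bf u}=\hat{\bf u}_0+({\bf K}\cdot{\bf n})\bm\kappa ,
\end{equation}
where $\hat{\bf u}_0$ is (\ref{hat}) applied to the rigid field ${\bf u}_0$. The square bracket in (\ref{local}) vanishes on the wall. Its flux through a particle surface vanishes too, as one sees by applying (\ref{null}) to the strain-free field ${\bf u}_0$ inside the particle. We obtain
\begin{equation}\label{surface}
V\cdot\Lambda\cdot V=\frac23\int_\Sigma{\bf f}\cdot\hat{\bf u}_0\,d\Sigma-\frac13\int_\Sigma\eta\,\kappa^2\,{\bf K}\cdot{\bf n}\,d\Sigma .
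\end{equation}
This holds for rigid particles and vessels of any smooth shape.

The last integral is a shape derivative of the dissipation \cite{pironneau}. Indeed, displace the boundary into the fluid by $\epsilon\,{\bf K}\cdot{\bf n}$, keeping the fields ${\bf u}_0$ fixed. To first order the flow changes by a Stokes flow with boundary value $-\epsilon({\bf K}\cdot{\bf n})\bm\kappa$. This changes the dissipation by $-2\epsilon\int({\bf K}\cdot{\bf n})\,{\bf f}\cdot\bm\kappa\,d\Sigma=2\epsilon\int\eta\kappa^2\,{\bf K}\cdot{\bf n}\,d\Sigma$. The loss of fluid volume removes half of that amount. Therefore
\begin{equation}\label{hadamard}
\int_\Sigma\eta\,\kappa^2\,{\bf K}\cdot{\bf n}\,d\Sigma=\frac{d}{d\epsilon}(V\cdot\zeta\cdot V)\Big|_{{\bf u}_0}.
\end{equation}

\section{The noise matrix for N spheres in a uniform gradient}

Conformal transformations map spheres into spheres, so that (\ref{hadamard}) can be expressed through ordinary derivatives. Let the vessel be a sphere of radius $b$ centred at the origin, and put $s_i={\bf g}\cdot{\bf R}_i$ and $\bm\omega_i={\bf R}_i\times{\bf g}$. Near particle $i$,
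\begin{equation}\label{Kexp}
{\bf K}({\bf x})={\bf K}({\bf R}_i)+s_i{\bf y}-\bm\omega_i\times{\bf y}+{\bf K}({\bf y}),\qquad {\sf W}({\bf x})\cdot{\bf u}=\bm\omega_i\times{\bf u}+{\sf W}({\bf y})\cdot{\bf u}.
\end{equation}
On $\Sigma_i$ this gives
\begin{equation}
{\bf K}\cdot{\bf n}={\bf c}_i\cdot{\bf n}+s_ia_i,\qquad {\bf c}_i={\bf K}({\bf R}_i)+\tfrac12a_i^2{\bf g}.
\end{equation}
The centre is thus shifted by $\epsilon{\bf c}_i$ and the radius by $\epsilon s_ia_i$. In the same way the vessel is shifted by $\frac12\epsilon b^2{\bf g}$, which is equivalent to the opposite shift of all particles. At fixed ${\bf u}_0$ the velocity of centre $i$ changes by $\epsilon\,\bm\Omega_i\times{\bf c}_i$. The derivative (\ref{hadamard}) is therefore
\begin{equation}\label{shape}
V\cdot({\cal K}\zeta)\cdot V+2\sum_i{\bf F}_i\cdot(\bm\Omega_i\times{\bf c}_i),
\end{equation}
with the operator
\begin{equation}\label{Kop}
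{\cal K}=\sum_i\Big[\big({\bf c}_i-\tfrac12b^2{\bf g}\big)\cdot\frac{\partial}{\partial{\bf R}_i}+s_ia_i\frac{\partial}{\partial a_i}\Big].
\end{equation}

For the first integral in (\ref{surface}) we insert (\ref{Kexp}) into (\ref{hat}) and order the terms by powers of ${\bf y}$:
\begin{align}
\hat{\bf u}_0={}&\bm\Omega_i\times{\bf K}({\bf R}_i)+\bm\omega_i\times{\bf U}_i+2s_i{\bf U}_i+\big(3s_i\bm\Omega_i+\bm\omega_i\times\bm\Omega_i+\tfrac12{\bf g}\times{\bf U}_i\big)\times{\bf y}\nonumber\\
&+\big[\tfrac32({\bf gU}_i+{\bf U}_i{\bf g})-({\bf g}\cdot{\bf U}_i){\sf 1}\big]\cdot{\bf y}+{\bf q}_i({\bf y}),\label{u0hat}\\
{\bf q}_i({\bf y})={}&3({\bf g}\cdot{\bf y})\,\bm\Omega_i\times{\bf y}-\tfrac12y^2\,\bm\Omega_i\times{\bf g}+{\bf y}\,[{\bf y}\cdot(\bm\Omega_i\times{\bf g})].
\end{align}
Let ${\sf S}_i$ be the stresslet, that is, the symmetric traceless part of $\int_{\Sigma_i}{\bf fy}\,d\Sigma$. Substitution of (\ref{shape}) and (\ref{u0hat}) into (\ref{surface}) yields
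\begin{equation}\label{main}
V\cdot Q\cdot V=V\cdot\big(T_0\zeta-\tfrac13{\cal K}\zeta\big)\cdot V+\frac23\sum_iB_i ,
\end{equation}
\begin{align}
B_i={}&{\bf F}_i\cdot\big(2s_i{\bf U}_i+\bm\omega_i\times{\bf U}_i-\tfrac12a_i^2\,\bm\Omega_i\times{\bf g}\big)+{\bf L}_i\cdot\big(3s_i\bm\Omega_i+\bm\omega_i\times\bm\Omega_i+\tfrac12{\bf g}\times{\bf U}_i\big)\nonumber\\
&+3\,{\bf g}\cdot{\sf S}_i\cdot{\bf U}_i+\int_{\Sigma_i}{\bf f}\cdot{\bf q}_i\,d\Sigma .\label{B}
\end{align}

This is the fluctuation-dissipation relation for N spheres in a uniform gradient. It holds for all $V$, and so determines $Q$. No expansion in the gradient or in the inverse distances has been made, so that all many-body and lubrication effects are included. Every quantity on the right belongs to the isothermal problem. If the spheres do not rotate, ${\bf q}_i=0$, and only the usual force, torque and stresslet resistances \cite{kim} occur.

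The result extends to an unbounded fluid. Far from the particles the flow is that of a point force $\sum_i{\bf F}_i$, with relative corrections of order $1/x$. The leading part of ${\bf J}\cdot{\bf n}$ on a large sphere is then of order $x^{-2}$ and odd in ${\bf n}$, and its integral vanishes. Hence (\ref{main}) holds with the term in $b^2$ omitted from (\ref{Kop}), if $\Lambda$ is taken as a principal value.

A real temperature profile is linear only for $x<\ell$, say, with $T-T_0=O(g\ell)$ outside. The leading part of $\phi$ in the outer region is even, of order $x^{-4}$, and involves only $\sum_i{\bf F}_i$. Up to terms of order $1/\ell$, the outer region therefore adds to (\ref{main}) a quadratic form in the total force. This represents a common random translation of all particles. It vanishes if $T-T_0$ is odd in ${\bf x}$, and we shall omit it.

Two cases provide a check. For a single sphere in an unbounded fluid, ${\bf f}={\bf F}/4\pi a^2+3\eta\,\bm\Omega\times{\bf n}$ and ${\sf S}=0$. The surface average of ${\bf q}$ is $\frac56a^2\bm\Omega\times{\bf g}$. Equation (\ref{main}) gives
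\begin{equation}\label{single}
V\cdot Q\cdot V=T({\bf R})\,(6\pi\eta aU^2+8\pi\eta a^3\Omega^2)+4\pi\eta a^3\,{\bf U}\cdot(\bm\Omega\times{\bf g}),
\end{equation}
which agrees with the known value of the volume integral \cite{datt}.

Secondly, let two equal spheres be separated by a narrow gap $h$ at the origin, and let them move along their line of centres, parallel to ${\bf g}$. The part of ${\bf f}$ which diverges as $1/h$ is concentrated at the gap. Its stresslet gives $3{\bf g}\cdot{\sf S}_i\cdot{\bf U}_i=-2s_i{\bf F}_i\cdot{\bf U}_i$, which cancels the first term of $B_i$. Moreover ${\cal K}$ changes neither $h$ nor the reduced radius. The $1/h$ part of the noise thus has the temperature of the gap, as it should.

Finally, let the viscosity depend on temperature. The dissipation is stationary with respect to variations of the flow, so that to first order in ${\bf g}$
\begin{equation}\label{visc}
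\zeta=\zeta_0+\frac{d\ln\eta}{dT}\,\Lambda,\qquad Q=T_0\zeta+\Lambda ,
\end{equation}
where $\zeta_0$ and $\Lambda$ are computed with $\eta(T_0)$. Equation (\ref{main}) therefore also gives the N-body friction matrix in a weak uniform viscosity gradient, at all separations.

\section{The two particle correlations}

Consider times which are long compared to the velocity relaxation time, but over which the configuration hardly changes. By (\ref{Q}) the displacements then have covariance $2kDt$, with $D=\mu Q\mu$ and $\mu=\zeta^{-1}$. The local form (\ref{Qloc}) would give $\frac12({\sf T}\mu+\mu{\sf T})$ for $D$. We shall calculate the difference
\begin{equation}
\Delta=D-\tfrac12({\sf T}\mu+\mu{\sf T}).
\end{equation}
By (\ref{visc}), it is not affected at first order by a temperature dependence of $\eta$.

Take two equal, freely rotating spheres in an unbounded fluid, at ${\bf R}_1=-{\bf R}_2=\frac12r\hat{\bf r}$. Since $T_1+T_2=2T_0$, the translational cross block is $\Delta_{12}=(\mu\Lambda\mu)_{12}$. Inversion through the origin exchanges the spheres and reverses ${\bf g}$, so that $\Delta_{12}^{\rm T}=\Delta_{21}=-\Delta_{12}$. As $\Delta_{12}$ is linear in ${\bf g}$, isotropy requires
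\begin{equation}
\Delta_{12}=\chi(r)\,{\sf A},\qquad{\sf A}={\bf g}\hat{\bf r}-\hat{\bf r}{\bf g}.
\end{equation}

To find $\chi$ we apply forces ${\bf F}_1$, ${\bf F}_2$ and no torques. The part of $V\cdot\Lambda\cdot V$ which is bilinear in the two forces is $2\chi\,{\bf F}_1\cdot{\sf A}\cdot{\bf F}_2$. Write the cross mobility as $\mu_{12}=\mu_\parallel\hat{\bf r}\hat{\bf r}+\mu_\perp({\sf 1}-\hat{\bf r}\hat{\bf r})$. In collecting the bilinear part of (\ref{main}) we use three facts.
\begin{itemize}
\item[1-] One has $V\cdot({\cal K}\zeta)\cdot V=-{\cal F}\cdot({\cal K}\mu)\cdot{\cal F}$. Here ${\cal K}\mu_{12}=0$, because ${\bf c}_1={\bf c}_2$, $s_1=-s_2$, and $\mu_{12}$ is symmetric in the two radii.
\item[2-] The terms $2s_i{\bf F}_i\cdot{\bf U}_i$ cancel each other.
\item[3-] The terms in $\bm\omega_i$ give the tensor $\frac12r({\sf A}\mu_{12}+\mu_{12}{\sf A})=\frac12r(\mu_\parallel+\mu_\perp){\sf A}$.
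\end{itemize}
At every separation, therefore,
\begin{multline}\label{chiexact}
\big[3\chi-\tfrac12r(\mu_\parallel+\mu_\perp)\big]{\bf F}_1\cdot{\sf A}\cdot{\bf F}_2\\
=\sum_i\Big[3\,{\bf g}\cdot{\sf S}_i\cdot{\bf U}_i+\int_{\Sigma_i}{\bf f}\cdot{\bf q}_i\,d\Sigma-\tfrac12a^2{\bf F}_i\cdot(\bm\Omega_i\times{\bf g})\Big]_{\rm bilinear}.
\end{multline}

For $r\gg a$ we use the standard results of the method of reflections \cite{kim}. These give $r(\mu_\parallel+\mu_\perp)=(3-2a^2/3r^2)/8\pi\eta$, up to terms of order $r^{-6}$. To leading order ${\bf F}_1$ produces on sphere 1 a uniform surface force and the velocity ${\bf F}_1/6\pi\eta a$, while ${\bf F}_2$ produces
\begin{equation}
\bm\Omega_1=\frac{{\bf F}_2\times\hat{\bf r}}{8\pi\eta r^2},\qquad{\sf S}_1=-\frac{20}3\pi\eta a^3\,\frac{({\bf F}_2\cdot\hat{\bf r})({\sf 1}-3\hat{\bf r}\hat{\bf r})}{8\pi\eta r^2}.
\end{equation}
Further reflections and Fax\'en corrections change (\ref{chiexact}) only at order $r^{-4}$. The term $i=1$ thus equals ${\bf F}_1\cdot{\sf C}\cdot{\bf F}_2$, with
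\begin{equation}
{\sf C}=\frac{a^2}{8\pi\eta r^2}\Big\{\frac13\big[\hat{\bf r}{\bf g}-({\bf g}\cdot\hat{\bf r}){\sf 1}\big]-\frac{10}3\big[{\bf g}\hat{\bf r}-3({\bf g}\cdot\hat{\bf r})\hat{\bf r}\hat{\bf r}\big]\Big\}.
\end{equation}
The term $i=2$ gives $-{\sf C}^{\rm T}$, and ${\sf C}-{\sf C}^{\rm T}=-11a^2{\sf A}/24\pi\eta r^2$. We arrive at
\begin{equation}\label{pair}
D_{12}=\frac{T_1+T_2}2\,\mu_{12}+\frac1{16\pi\eta}\Big[1-\frac{8a^2}{3r^2}+O\Big(\frac{a^4}{r^4}\Big)\Big]({\bf g}\hat{\bf r}-\hat{\bf r}{\bf g}).
\end{equation}
The first term is that of Ref.~\cite{rubi}. The second is of first order in the gradient and does not decay with $r$. Its long range is the counterpart of that found for mobilities in Refs.~\cite{liebchen,ziegler}.

Suppose in particular that ${\bf g}$ is perpendicular to $\hat{\bf r}$. Both centres are then at the temperature $T_0$, and any noise built from $T_1$ and $T_2$ alone must satisfy the equilibrium relation $D=T_0\mu$. According to (\ref{pair}) it does not: the displacement of particle 1 along ${\bf g}$ and that of particle 2 along $\hat{\bf r}$ have the excess covariance $kgt/8\pi\eta$ at large $r$. No choice of $\gamma$ can supply this term, since $\gamma$ does not enter the second derivatives in (\ref{FP}).

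The velocity distribution is affected as well. Multiplying (\ref{lyap}) on both sides by $\tilde\mu=M^{1/2}\mu M^{1/2}$, we get
\begin{equation}
\tilde\mu(\Theta-{\sf T})+(\Theta-{\sf T})\tilde\mu=2M^{1/2}\Delta M^{1/2}.
\end{equation}
The matrix $\Delta$ stays bounded as $r\to\infty$. For in (\ref{main}) each factor $s_i$ or $\bm\omega_i$ multiplies either a coupling of order $1/r$ at most, or the response of an isolated sphere. By (\ref{single}) the latter terms cancel against ${\sf T}$. Since $\tilde\mu$ becomes diagonal in this limit, the covariance at fixed positions tends to
\begin{equation}\label{UU}
m\langle{\bf U}_1{\bf U}_2\rangle=\tfrac38\,ka\,({\bf g}\hat{\bf r}-\hat{\bf r}{\bf g}).
\end{equation}
The product of local Maxwellians is therefore not the correct reference state, even for distant particles.

Near contact the local form has a further defect. For motion along $\hat{\bf r}$ its $2\times2$ block has the determinant
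\begin{equation}
\det Q^{\rm loc}=T_0^2(\zeta_{11}+\zeta_{12})(\zeta_{11}-\zeta_{12})-s_1^2\zeta_{11}^2 .
\end{equation}
As $h\to0$, $\zeta_{11}$ and $-\zeta_{12}$ grow as $1/h$, while their sum remains finite \cite{kim}. If $T_1\ne T_2$ the determinant becomes negative, and $Q^{\rm loc}$ is no longer a covariance. This effect is of second order in the gradient, and so lies beyond the accuracy intended in Ref.~\cite{rubi}. It cannot occur in (\ref{FP}).

\section{Conclusion and discussion}

We have described N Brownian particles in a nonuniform bath by letting them exchange momentum with every element of the fluid, at the temperature of that element. The resulting Fokker-Planck equation has the structure found by Rub\'{\i} and Mazur, but a different noise matrix. For a uniform gradient the conformal identity (\ref{local}) expresses this matrix exactly through isothermal hydrodynamic data. The correction is of the same order in the gradient as the terms previously retained, and of longer range.

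The thermodynamic method is not itself at fault. As \S3 shows, it gives a consistent scheme once the dissipative fluxes are labelled by the point of the bath at which they act, and not by the particle centres. Compared to a molecular theory, the present treatment has the usual limitations of fluctuating hydrodynamics. The thermophoretic coefficients $\gamma$ have not been calculated, and the local delivery of heat in (\ref{heat}) is an assumption. Neither enters the results of \S\S4--6. A strictly uniform gradient requires that particles and fluid have the same heat conductivity. Otherwise the disturbance of the temperature field must be added through (\ref{Q}).

The neglect of fluid inertia limits the distances to which the results apply. In a fluid of density $\rho$, momentum spreads in a time $t$ over a length $(\eta t/\rho)^{1/2}$, and the separations must be small compared to this length. For the displacement correlation (\ref{pair}), $t$ is the time of observation, so that the condition is easily met for colloids in a liquid. For the velocity correlation (\ref{UU}), $t$ is the relaxation time $m/6\pi\eta a$. This requires particles much denser than the fluid, as does any Fokker-Planck equation without memory. Within these limits Eqs.~(\ref{FP}), (\ref{main}) and (\ref{B}) fix the friction and the noise with no adjustable coefficient.

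\end{document}
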